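\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cor}{\mathbf{k}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\Dp}{\mathsf{D}_{\geq}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\shf}{\mathcal{F}}
\newcommand{\shg}{\mathcal{G}}
\newcommand{\shh}{\mathcal{H}}
\newcommand{\pw}{\circledast}
\DeclareMathOperator{\SSi}{SS}
\DeclareMathOperator{\dist}{dist}
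\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{Persistent homology and\\ the Lagrangian mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an explicit formula, in terms of persistent homology, for the solutions of the Lagrangian mean curvature flow in $T^*(\R^n/\Gamma)$. Take the $N$-th tensor power of the sheaf attached to the initial Lagrangian and convolve it with a random quadratic form. Translate the $k$-th cohomology sheaf of the result at a speed which is affine in $k$, and deconvolve. We prove that the outcome is at distance $o(N)$ from the $N$-th power of the sheaf attached to the solution, with an error depending only on $N$, the dimension and the time. The formula involves no subdivision of time and remains valid across singularities. Hence it computes the spectral invariants of every continuation of the flow. It rests on the fact that the Lagrangian angle is an asymptotic cohomological degree.
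\end{abstract}

\tableofcontents

\section*{Introduction}

Persistent homology solves first-order Hamilton--Jacobi equations: the value of the variational solution is the endpoint of the infinite bar of an explicit function \cite{Ch91,Vi92}. This generalizes the Hopf--Lax formula. In this paper we obtain a formula of the same kind for a parabolic system of second order, the Lagrangian mean curvature flow. Our starting point is the convolution distance of Kashiwara and Schapira \cite{KS18}. This distance lives on a derived category, and we shall exploit this by moving the cohomology sheaves of a complex at different speeds.

Let us describe the formula for graphs. Let $M=\R^n/\Gamma$ be a torus. The graph of $du(s,\cdot)$ in $T^*M$ moves by mean curvature when
\begin{equation}\label{eq:graph}
\partial_su=\tr\arctan(\partial_x^2u).\tag{$*$}
\end{equation}
Fix a large integer $N$, set $D=nN$, and draw a symmetric $D\times D$ matrix $Q$ from the Cauchy ensemble. For $y\in M^N$, consider the function
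\[
z\longmapsto u(0,y_1+z_1)+\dots+u(0,y_N+z_N)+\tfrac12\langle Qz,z\rangle\qquad(z\in\R^D).
\]
The cohomologies of its sublevel sets form a complex of sheaves on $M^N\times\R$. Translate the $k$-th cohomology sheaf of this complex by $\pi a(D/2-k)$ along $\R$. Convolve the result with the quadratic form $-Q$, and restrict it to the point $(x,\dots,x)$. One obtains a persistence module with a single infinite bar. We prove that the endpoint of this bar, divided by $N$, converges almost surely to $u(a,x)$.

\medskip
Here are the main results in general form.
\begin{enumerate}[(a)]
\item In \S\,\ref{sec:sheaves} we construct the functor $\Theta_a$ which performs the above translations in the derived category. It exists for $a\geq0$, the direction of time in which the flow is well posed. We also show that a bound on the speed of a Lipschitz family of sheaves needs only be checked outside a closed null set.

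\item In \S\,\ref{sec:phase} we show that a single random form $Q$ converts the total Lagrangian angle of \emph{every} $N$-tuple of Lagrangian planes into a Morse index, with an error $o(N)$. Consequently, the extreme values of the angle of a Lagrangian can be read on the cohomological amplitude of the powers of its sheaf (Theorem~\ref{th:amplitude}).

\item In \S\,\ref{sec:flow} we prove the solution formula (Theorem~\ref{th:main}). Let $(F_s)$ be a family of sheaves whose microsupports move by mean curvature outside a singular set of positive codimension. Write $F^{\pw N}$ for the $N$-th power of $F$, and $K_Q\star{}$ for the convolution with $Q$. Then, with probability at least $1-e^{-N}$,
\[
\dist\Bigl(F_a^{\pw N},\;K_{-Q}\star\Theta_a\bigl(K_Q\star F_0^{\pw N}\bigr)[D]\Bigr)\leq C_n\,a\,N^{3/4}(\log N)^{1/4}.
\]
The natural scale of the left-hand side is $N$, and $C_n$ depends only on $n$. In particular the error is not affected by the blow-up of the curvature. The Lagrangians need not be graphs, and their topology may change. We deduce that the spectral invariants at time $a$ are determined by $F_0$, whatever singularities occur in between. We also express the limit of \eqref{eq:graph} as $s\to\infty$ by classical minimax values of the initial function.
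\end{enumerate}

The flow was introduced by Smoczyk \cite{Sm96}. It develops singularities \cite{Ne13}, and Joyce \cite{Jo15}, refining Thomas and Yau \cite{TY02}, conjectured that it can be continued uniquely through them when one keeps track of Floer-theoretic data. See \cite{BM17,IJO16} for results on particular singularities, and \cite{HKKP26} for a categorical program. The interplay between angles and degrees is already the basis of the uniqueness theorems of \cite{TY02,IJO16}. Nonlinear parabolic equations also have representations by games \cite{KoSe10}. These concern scalar viscosity solutions and require an unbounded number of time steps. We know of no earlier formula of the kind proved here.

Several ingredients are borrowed. The use of sheaves on $M\times\R$ is due to Tamarkin \cite{Ta08} (see \cite{GKS12,GS14}), and the distance is the form of that of \cite{KS18} used in \cite{AI20}. The functor $\Theta_a$ is a variant of the d\'ecalage of Deligne \cite{De71} and Berthelot--Ogus \cite{BO78}. Lemma~\ref{le:souriau} is a form of Souriau's formula for the Maslov index \cite{So76}. The choice of $Q$ is suggested by the fact that free and classical convolution with the Cauchy law agree (see \cite{BV93}). The index of Cauchy matrices is studied in \cite{MMSV14}.

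Two limitations should be stated. We do not prove that a solution exists past a singular time, nor that the formula converges when no solution is known (see Conjecture~\ref{conj}). Moreover, an estimate $o(N)$ on $N$-th powers does not see direct summands which are at finite distance from $0$.

\section{Sheaves and the shear functor}\label{sec:sheaves}

\subsection{Sheaves}

We fix a field $\cor$ and use the notations of \cite{KS90}. A sheaf on a manifold $X$ means an object $F$ of $\Db(\cor_X)$, and $\SSi(F)$ is its microsupport.

Let $V$ be a finite-dimensional real vector space and $\gamma\subset V$ a closed convex proper cone, possibly with empty interior. The open sets $U$ with $U+\gamma=U$ define a topological space $V_\gamma$. The next statement is \cite[Prop.~5.1.1, Prop.~5.2.3]{KS90} together with \cite[Th.~1.5, Cor.~1.7]{KS18}. The parameter space $X$ is harmless, since the assertions are local on $X$.

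\begin{theorem}\label{th:gamma}
For a sheaf $F$ on $X\times V$, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item Every covector of $\SSi(F)$ is $\leq0$ on $\{0\}\times\gamma$.
\item $F$ is the inverse image of an object of $\Db(\cor_{X\times V_\gamma})$.
\item For $(x,y)\in X\times V$ and $v\in\gamma$, one has $\RR\Gamma(\{x\}\times[y,y+v];F)\xrightarrow{\sim}F_{(x,y)}$.
\end{enumerate}
The inverse image identifies $\Db(\cor_{X\times V_\gamma})$ with the category of such sheaves, and this category is stable by the functors $H^k$.
\end{theorem}

We shall use two consequences. First, (c) says that the convolution with the constant sheaf on the segment $[0,-v]$ does not change $F$. This property is preserved by any convolution. By (a), it is enough to check it on a family of rays generating $\gamma$.

Second, let $i,j\colon Y\to X\times V$ be continuous maps with $j(y)\in i(y)+\gamma$ for all $y$. Every $\gamma$-open set containing $i(y)$ contains $j(y)$. Hence (b) provides a \emph{canonical morphism} $i^{-1}F\to j^{-1}F$. These morphisms are defined on complexes and are transitive.

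We also need Tamarkin's bound for non-proper direct images (\cite{Ta08}, \cite[\S\,1]{GS14}).

\begin{theorem}\label{th:nonproper}
Let $q\colon X\times V\to X$ be the projection and $G$ a sheaf on $X\times V$. If $(x;\xi)\in\SSi(\RR q_!G)$, there is a sequence $(x_j,v_j;\xi_j,\eta_j)\in\SSi(G)$ with $(x_j;\xi_j)\to(x;\xi)$ and $\eta_j\to0$.
\end{theorem}

\subsection{Lipschitz sheaves}

Let $(x,t;\xi,\lambda)$ be coordinates on $T^*(X\times\R)$. We denote by $\Dp(X)$ the category of sheaves on $X\times\R$ with microsupport in $\{\lambda\geq0\}$. This is the case $\gamma=]-\infty,0]$ of Theorem~\ref{th:gamma}.

For a continuous function $c$ on $X$, let $T_c$ be the direct image by $(x,t)\mapsto(x,t+c(x))$. If $c\leq c'$, there is a canonical morphism $T_c\to T_{c'}$. The distance $\dist(F,G)$ is the infimum of the constants $c\geq0$ for which there are morphisms $F\to T_cG$ and $G\to T_cF$ whose two compositions are the canonical ones. A functor which commutes with the constant translations and their canonical morphisms is $1$-Lipschitz for $\dist$.

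We call $X$ \emph{flat} if it is the quotient of a Euclidean space by a discrete subgroup. In this case, $F\in\Dp(X)$ is \emph{Lipschitz} if $\SSi(F)\subset\{|\xi|\leq C\lambda\}$ for some $C$. On the universal cover, this is the condition of Theorem~\ref{th:gamma} for the cone $\{t\leq-C|x|\}$. Therefore Lipschitz sheaves are stable by $H^k$, by inverse images under Lipschitz maps, and by $T_c$ for $c$ Lipschitz.

An object $\shg\in\Dp(X\times\R)$ is regarded as a family $(\shg_s)_{s\in\R}$ of objects of $\Dp(X)$. We denote by $\sigma$ the coordinate dual to $s$. In the next two lemmas, $\delta>0$.

\begin{lemma}\label{le:speed}
If $\SSi(\shg)\subset\{|\sigma|\leq\delta\lambda\}$, then $\dist(\shg_s,\shg_{s'})\leq\delta|s-s'|$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{th:gamma} to the cone $\gamma$ generated by $(\pm1,-\delta)$ in the $(s,t)$-plane. For $c=\delta|s-s'|$, one has $(s',t-c)\in(s,t)+\gamma$, and similarly with $s$ and $s'$ exchanged. We get canonical morphisms $\shg_s\to T_c\shg_{s'}$ and $\shg_{s'}\to T_c\shg_s$. By transitivity, their compositions are canonical.
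\end{proof}

\begin{lemma}\label{le:null}
Let $X$ be flat and $\shg\in\Dp(X\times\R)$ Lipschitz. Let $Z\subset X\times\R$ be a closed set of measure zero. If $|\sigma|\leq\delta\lambda$ on $\SSi(\shg)$ over the complement of $Z$, then this inequality holds on the whole of $\SSi(\shg)$.
\end{lemma}

\begin{proof}
We may assume that $X$ is a vector space. Choose $C>\delta$ such that $\shg$ satisfies Theorem~\ref{th:gamma} for $\gamma=\{t\leq-C(|x|+|s|)\}$. By symmetry in $s$, it suffices to check condition (c) on a segment
\[
i(u)=(x_0,\;s_0+u,\;t_0-\delta u),\qquad u\in[0,\ell].
\]

By Fubini's theorem there are points $x_j\to x_0$ such that the compact sets $E_j=\{u\in[0,\ell];\,(x_j,s_0+u)\in Z\}$ have measure zero. Choose smooth functions $\delta_j>\delta$ with $\delta_j>C$ on $E_j$ and $\int_0^\ell(\delta_j-\delta)\to0$. Set
\[
i_j(u)=\Bigl(x_j,\;s_0+u,\;t_0+\varepsilon_j-\int_0^u\delta_j\Bigr).
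\]
For $u$ near $[0,\ell]$, a non-zero covector of $\SSi(\shg)$ at $i_j(u)$ pulls back to $\sigma-\delta_j(u)\lambda<0$. Hence $i_j$ is non-characteristic, and
\begin{equation}\label{eq:ij}
\RR\Gamma([0,\ell];i_j^{-1}\shg)\xrightarrow{\sim}(i_j^{-1}\shg)_0.
\end{equation}

Choose $\varepsilon_j\to0$ so that $i(u)\in i_j(u)+\Int\gamma$ for all $u\in[0,\ell]$. After extracting a subsequence, we also have $i_{j+1}(u)\in i_j(u)+\Int\gamma$. The sets $i_j(u)+\Int\gamma$ then form a basis of $\gamma$-neighborhoods of $i(u)$, so $\varinjlim i_j^{-1}\shg\simeq i^{-1}\shg$. Cohomology on a compact interval commutes with filtrant inductive limits. Thus \eqref{eq:ij} passes to the limit.
\end{proof}

\subsection{The shear functor}

Fix $\mu\in\R$. Let $h\colon X\to[0,+\infty[$ be continuous, and set $c_k=\pi h\cdot(\mu-k)$ for $k\in\Z$. Then $c_{k+1}\leq c_k$. For a bounded complex $F$ of sheaves on $X\times\R_\gamma$, with $\gamma=]-\infty,0]$, define
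\begin{equation}\label{eq:theta}
\Theta_h(F)=\operatorname{Cone}\Bigl(\bigoplus_{k}T_{c_{k+1}}\tau^{\leq k}F\longrightarrow\bigoplus_kT_{c_k}\tau^{\leq k}F\Bigr).
\end{equation}
On the $k$-th summand, the arrow is the difference of the canonical morphism to $T_{c_k}\tau^{\leq k}F$ and the inclusion in $T_{c_{k+1}}\tau^{\leq k+1}F$.

\begin{proposition}\label{pro:theta}
Formula \eqref{eq:theta} defines a functor $\Theta_h\colon\Dp(X)\to\Dp(X)$, with
\[
H^j(\Theta_hF)\simeq T_{c_j}H^j(F).
\]
This functor is $1$-Lipschitz and commutes with inverse images in $X$. Moreover $\Theta_0\simeq\mathrm{id}$.
\end{proposition}

\begin{proof}
Set $A_k=T_{c_k}H^j(F)$. The arrow in \eqref{eq:theta} induces on $H^j$ a map $\bigoplus_{k\geq j}A_{k+1}\to\bigoplus_{k\geq j}A_k$. Its composition with the projection onto $\bigoplus_{k>j}A_k$ is triangular with diagonal $-1$, hence invertible. The map is thus injective, with cokernel $A_j$. This computes $H^j$ and shows that $\Theta_h$ preserves quasi-isomorphisms.

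All operations in \eqref{eq:theta} commute with inverse images, with constant translations and with their canonical morphisms. For $h=0$, the sum of the inclusions $\tau^{\leq k}F\to F$ induces a quasi-isomorphism $\Theta_0F\to F$.
\end{proof}

\subsection{Convolution}\label{sub:conv}

For sheaves $F_i$ on $X_i\times\R$, let $F_1\pw F_2$ be the proper direct image of $F_1\boxtimes F_2$ by $(x_1,t_1,x_2,t_2)\mapsto(x_1,x_2,t_1+t_2)$. For instance,
\[
\cor_{\{t\geq u_1(x_1)\}}\pw\cor_{\{t\geq u_2(x_2)\}}\simeq\cor_{\{t\geq u_1(x_1)+u_2(x_2)\}}.
\]

From now on, $M=\R^n/\Gamma$ is flat, $N\geq2$ and $D=nN$. Let $Q$ be an invertible real symmetric $D\times D$ matrix, and set
\[
K_Q=\cor_{\{(z,t)\in\R^D\times\R;\ t\geq\frac12\langle Qz,z\rangle\}}.
\]
The group $\R^D\times\R$ acts on $M^N\times\R$. We denote by $K_Q\star{}$ the corresponding convolution with proper supports.

By Theorem~\ref{th:gamma}~(c), the operations $\pw$ and $K_Q\star{}$ preserve the categories $\Dp$ and the Lipschitz sheaves. The canonical morphism $F\to T_cF$ is given by $F\xleftarrow{\sim}\cor_{[0,c]}\star F\to T_cF$, so they also preserve the canonical morphisms. Hence $K_Q\star{}$ is $1$-Lipschitz, and
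\begin{equation}\label{eq:power}
\dist(F^{\pw N},G^{\pw N})\leq N\dist(F,G).
\end{equation}

The stalk of $K_{-Q}\star K_Q$ at $(z',t)$ is the compactly supported cohomology of
\[
\{z;\ \langle Qz',z\rangle\leq t+\tfrac12\langle Qz',z'\rangle\}.
\]
For $z'\neq0$ this set is a closed half-space, and the stalk vanishes. Thus $K_{-Q}\star K_Q\simeq\cor_{\{0\}\times[0,+\infty[}[-D]$. It follows that
\begin{equation}\label{eq:inversion}
K_{-Q}\star K_Q\star G\,[D]\simeq G
\end{equation}
if $G\in\Dp(M^N)$ vanishes for $t\ll0$, locally on $M^N$.

\begin{definition}
We take $\mu=D/2$ in the definition of $\Theta$. For $a\geq0$ and $G\in\Dp(M^N)$, we set
\[
\Psi_a^Q(G)=K_{-Q}\star\Theta_a(K_Q\star G)\,[D].
\]
\end{definition}

The functor $\Psi_a^Q$ is $1$-Lipschitz.

\section{Phase and degree}\label{sec:phase}

\subsection{Free quadratic forms}

For a real symmetric matrix $A$, we denote by $\sgn A$ its signature and set $\theta(A)=\tr\arctan A$.

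\begin{definition}\label{def:free}
An invertible symmetric $D\times D$ matrix $Q$ is \emph{$\delta$-free} if
\[
\Bigl|\frac\pi2\sgn(A+Q)-\theta(A)\Bigr|\leq\delta
\]
for every symmetric $A$ which is block-diagonal with $N$ blocks of size $n$ and such that $A+Q$ is invertible.
\end{definition}

Let $V(A)=(1+iA)(1-iA)^{-1}=\exp(2i\arctan A)$ be the Cayley transform of $A$. For a unitary matrix $W$ with eigenvalues $e^{2i\alpha_j}$, $0<\alpha_j<\pi$, set $\beta(W)=\sum_j(\alpha_j-\pi/2)$.

\begin{lemma}\label{le:souriau}
If $A+Q$ is invertible, then $1$ is not an eigenvalue of $V(A)V(Q)$, and
\[
\frac\pi2\sgn(A+Q)-\theta(A)=\beta\bigl(-V(Q)\bigr)-\beta\bigl(V(A)V(Q)\bigr).
\]
\end{lemma}

\begin{proof}
The first assertion follows from
\[
V(A)-V(Q)^{-1}=2i(1-iA)^{-1}(A+Q)(1+iQ)^{-1}.
\]
Since $\beta(-V(Q))=\theta(Q)$, we must show that
\[
\theta(A)+\theta(Q)-\beta\bigl(V(A)V(Q)\bigr)-\frac\pi2\sgn(A+Q)=0.
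\]
The left-hand side is continuous where $A+Q$ is invertible. Taking the determinant of $V(A)V(Q)$ shows that it belongs to $\pi\Z$. It is therefore constant along the path $(A+uQ,(1-u)Q)$, $u\in[0,1]$, and we may assume $Q=0$. In that case an eigenvalue $b$ of $A$ gives $\alpha=\arctan b$ if $b>0$, and $\alpha=\pi+\arctan b$ if $b<0$. The formula follows.
\end{proof}

Let $U$ be a Haar-distributed element of $\mathrm U(D)$, and set $Y=UU^{T}$. Almost surely $\pm1$ are not eigenvalues of $Y$. Then $Q_N=i(1-Y)(1+Y)^{-1}$ is real, symmetric and invertible, and $V(Q_N)=Y$. The law of $Q_N$ is the \emph{Cauchy ensemble}. Its density is proportional to $\det(1+Q^2)^{-(D+1)/2}$.

\begin{theorem}\label{th:free}
There is a constant $C_n$ such that, with probability at least $1-e^{-N}$, the matrix $Q_N$ is $\delta_N$-free for $\delta_N=C_nN^{3/4}(\log N)^{1/4}$.
\end{theorem}

\begin{proof}
The letter $C$ denotes constants depending only on $n$. By Lemma~\ref{le:souriau}, it is enough to bound $\beta(WY)$, when it is defined, for all $W$ in the block-diagonal subgroup $\mathrm U(n)^N$.

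(i) Fix $W$ and $k\geq1$, and set $\phi(U)=\tr\,(WUU^T)^k$. Since $\phi(e^{i\psi}U)=e^{2ik\psi}\phi(U)$, the mean of $\phi$ is $0$. The Lipschitz constant of $\phi$ for the Hilbert--Schmidt norm is at most $2k\sqrt D$. By \cite[Appendix]{MM13}, a real $L$-Lipschitz function on $\mathrm U(D)$ deviates from its mean by more than $b$ with probability at most $2\exp(-Db^2/12L^2)$. Hence
\[
\mathbb P\bigl(|\phi|>2k\rho\bigr)\leq4e^{-\rho^2/48}.
\]

(ii) For the operator norm, $\mathrm U(n)^N$ has a $1/D$-net with at most $(CN)^{2n^2N}$ points. Replacing $W$ with a nearest point of the net changes $\phi$ by at most $k$. Take $\rho=C\sqrt{N\log N}$ with $C$ large, and sum the probabilities over the net and over $k\leq N$. With probability at least $1-e^{-N}$, we get
\[
|\tr\,(WY)^k|\leq Ck\sqrt{N\log N}\quad\text{for all }W\in\mathrm U(n)^N\text{ and }1\leq k\leq N.
\]

(iii) We apply the Erd\H os--Tur\'an inequality \cite[Ch.~2, Th.~2.5]{KN74}. For every $K\geq1$, the number of eigenvalues of $WY$ in an arc differs from $D$ times the normalized length of the arc by at most
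\[
C\Bigl(\frac DK+\sum_{k\leq K}\frac{|\tr\,(WY)^k|}k\Bigr).
\]
The function $\alpha-\pi/2$ on $]0,\pi[$ has mean $0$ and variation $\pi$. Thus $|\beta(WY)|\leq C(N/K+K\sqrt{N\log N})$ for $K\leq N$. Take $K=\lceil(N/\log N)^{1/4}\rceil$.
\end{proof}

\begin{remark}
Powers are essential. With a single block, one may take $A=-Q\pm\varepsilon$, and no $Q$ is $\delta$-free for $\delta<n\pi/2$. For large $N$, concentration takes place at speed $N^2$, whereas the block-diagonal matrices have only $O(N)$ parameters.
\end{remark}

\subsection{Generating functions}

Let $X$ be flat. A \emph{generating function} is a smooth function $S(x,w)$ on $X\times\R^r$ with two properties. It is the sum of a non-degenerate quadratic form in $w$ and a function with bounded first derivatives, and $0$ is a regular value of $\partial_wS$. We set $\Sigma_S=\{\partial_wS=0\}$. The map
\[
\iota_S\colon\Sigma_S\to T^*X,\qquad(x,w)\mapsto(x,\partial_xS)
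\]
is a proper Lagrangian immersion. Let $G_S\in\Dp(X)$ be the proper direct image of $\cor_{\{t\geq S\}}$ along $\R^r$. The following facts are classical.

\begin{lemma}\label{le:morse}
\begin{enumerate}[\rm(a)]
\item The sheaf $G_S$ is Lipschitz and vanishes for $t\ll0$, locally on $X$. Moreover
\[
\SSi(G_S)\cap\{\lambda=1\}\subset\{(x,S;-\partial_xS,1);\ (x,w)\in\Sigma_S\}.
\]
\item Assume that $(x_0,p_0)$ has a single preimage $(x_0,w_0)$ by $\iota_S$, and that $w_0$ is a non-degenerate critical point of $S(x_0,\cdot)$ of index $i$. Let $g(x)$ be the corresponding critical value for $x$ near $x_0$. Then $G_S\simeq\cor_{\{t\geq g\}}[-i]$ microlocally at $(x_0,g(x_0);-p_0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The Lipschitz property follows from Theorem~\ref{th:gamma}~(c). The bound on the microsupport follows from Theorem~\ref{th:nonproper}, because $w$ stays bounded when $\partial_wS\to0$. For the same reason, Morse theory applies to the stalks $\RR\Gamma_c(\{S(x,\cdot)\leq t\};\cor)$. They vanish for $t\ll0$, and a non-degenerate critical point of index $i$ contributes $\cor[-i]$ to them.

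(b) Near the given covector, the microsupport is conormal to $\{t=g\}$. By \cite[Prop.~6.6.1]{KS90}, $G_S$ is microlocally isomorphic to $E_{\{t\geq g\}}$ for some $E\in\Db(\cor)$, and $E$ does not change when $x_0$ moves slightly. By Sard's theorem we may assume that $S(x_0,\cdot)$ is a Morse function. The other critical values have differentials distinct from $dg$, so we may also assume that they differ from $g(x_0)$. Then $E$ is the jump of the stalk across $t=g(x_0)$, namely $\cor[-i]$.
\end{proof}

For generating functions on $M$ we always assume that $r$ is even, and we set
\[
F_S=G_S[r/2].
\]

Let $H$ be the Hessian of $S$ in $(x,w)$ at a point of $\Sigma_S$, and let $P$ be the projection onto the $x$-variables. The matrix $P+iH$ is invertible. Indeed, a vector $v$ in its kernel satisfies $v^*Pv=0$, so $Pv=0$ and $Hv=0$; then $v=0$ by the regularity of $\partial_wS$. The eigenvalues of $P+iH$ have non-negative real parts.

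For any symmetric $H$ with $P+iH$ invertible, let $\theta(H)$ be the sum of the arguments of the eigenvalues of $P+iH$, taken in $[-\pi/2,\pi/2]$. This is a continuous function of $H$, which agrees with the previous one for $r=0$. We obtain a function $\theta_S\colon\Sigma_S\to\R$, the \emph{phase} of $S$.

If $H_{ww}$ is invertible, the tangent plane to the Lagrangian is the graph of $A=H_{xx}-H_{xw}H_{ww}^{-1}H_{wx}$, and
\begin{equation}\label{eq:schur}
\theta(H)=\theta(A)+\frac\pi2\sgn H_{ww}.
\end{equation}
Indeed, the changes of variables $(x,w)\mapsto(x,w-uH_{ww}^{-1}H_{wx}x)$, $u\in[0,1]$, preserve $P$ and $\det(P+iH)$, hence also $\theta(H)$. For $u=1$ they make $H$ block-diagonal. By \eqref{eq:schur} and continuity, $\theta_S$ is a real lift of the Lagrangian angle modulo $\pi$.

\subsection{Convolution with a free form}

Let $S_1,\dots,S_N$ be generating functions on $M$, with $R$ fiber variables in all. Then
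\begin{equation}\label{eq:f}
K_Q\star(F_{S_1}\pw\dots\pw F_{S_N})\simeq G_f[R/2],\qquad
f(y;z,w)=\sum_{l=1}^NS_l(y_l+z_l,w_l)+\tfrac12\langle Qz,z\rangle.
\end{equation}
Here $f$ is a generating function on $M^N$, with fiber variables $(z,w)$. The manifold $\Sigma_f$ is identified with $\prod_l\Sigma_{S_l}$ by $x_l=y_l+z_l$, and $\iota_f=\chi\circ\prod_l\iota_{S_l}$, where
\[
\chi\colon T^*M^N\to T^*M^N,\qquad\chi(x,p)=(x+Q^{-1}p,\;p).
\]

\begin{lemma}\label{le:index}
Assume that $Q$ is $\delta$-free. At a non-degenerate critical point of $f(y;\cdot)$ of index $j+R/2$, one has
\[
\Bigl|\sum_l\theta_{S_l}(x_l,w_l)-\pi(D/2-j)\Bigr|\leq\delta.
\]
\end{lemma}

\begin{proof}
The Hessian of $f(y;\cdot)$ is $\mathbf H=\bigoplus_lH_l+Q$, where $H_l$ is the Hessian of $S_l$ and $Q$ acts on the $x$-variables. Its signature is $D-2j$. After a small perturbation of the $H_l$, we may assume that all $H_{l,ww}$ are invertible. Let $A$ be the block-diagonal matrix of the Schur complements. Then $A+Q$ is invertible, and $\sgn\mathbf H=\sgn(A+Q)+\sum_l\sgn H_{l,ww}$. Apply \eqref{eq:schur} and Definition~\ref{def:free}.
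\end{proof}

\begin{theorem}\label{th:amplitude}
Assume that $M$ is compact, and let $S$ be a generating function on $M$. Let $k_N^-$ and $k_N^+$ be the smallest and the largest $k$ such that $H^k(K_{Q_N}\star F_S^{\pw N})\neq0$. Then, almost surely,
\[
\lim_{N\to\infty}\frac\pi N\Bigl(\frac D2-k_N^-\Bigr)=\max\theta_S,\qquad
\lim_{N\to\infty}\frac\pi N\Bigl(\frac D2-k_N^+\Bigr)=\min\theta_S.
\]
\end{theorem}

\begin{proof}
Almost surely, $Q_N$ is $\delta_N$-free for all large $N$.

Assume that $H^k\neq0$. This sheaf is Lipschitz. As in the proof of Lemma~\ref{le:null}, each of its stalks is an inductive limit of stalks over points of any given dense subset of $M^N$. So it is non-zero over some $y$ for which $f(y;\cdot)$ is a Morse function. This function has a critical point of index $k+R/2$, and Lemma~\ref{le:index} gives
\[
N\min\theta_S-\delta_N\leq\pi(D/2-k)\leq N\max\theta_S+\delta_N.
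\]

Conversely, let $m\in\Sigma_S$ be an extremum of $\theta_S$, with Hessian $H$. The polynomial $Q\mapsto\det(H\oplus\dots\oplus H+Q)$ does not vanish at $Q=-i$. So $(m,\dots,m)$ is almost surely a non-degenerate critical point. By Sard's theorem there is a nearby $y$ for which $f(y;\cdot)$ is a Morse function. It has a critical point of some index $j+R/2$, with $|\pi(D/2-j)-N\theta_S(m)|\leq\delta_N+1$. Then $H^j$ or $H^{j-1}$ is non-zero.
\end{proof}

We shall need to localize \eqref{eq:f}. For a sheaf $F$ on $X\times\R$, let $L(F)\subset T^*X$ be the closure of the set
\[
\{(x,-\xi/\lambda);\ (x,t;\xi,\lambda)\in\SSi(F),\ \lambda>0\}.
\]
For $U\subset T^*X$ open, we say that $F$ and $G$ are \emph{isomorphic over $U$} if they are joined by a chain of morphisms whose cones $E$ satisfy $L(E)\cap U=\varnothing$.

\begin{lemma}\label{le:local}
For sheaves $F_1,\dots,F_N$ on $M\times\R$, one has
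\[
L\bigl(K_Q\star(F_1\pw\dots\pw F_N)\bigr)\subset\chi\bigl(L(F_1)\times\dots\times L(F_N)\bigr).
\]
Hence, if each $F_l$ is isomorphic to $F'_l$ over $U_l$, the two convolutions are isomorphic over $\chi(\prod_lU_l)$.
\end{lemma}

\begin{proof}
The convolution is the proper direct image, along the variables $(z,t_1,\dots,t_N)$, of the tensor product of two sheaves. One is the constant sheaf on $\{t\geq\sum t_l+\frac12\langle Qz,z\rangle\}$. The other is the inverse image of $\boxtimes_lF_l$ by the map with components $(y_l+z_l,t_l)$. This tensor product is non-characteristic, and its microsupport consists of covectors
\[
\langle\xi,dy\rangle+\lambda\,dt+\langle\xi-\lambda Qz,dz\rangle+\sum_l(\lambda_l-\lambda)\,dt_l
\]
with $(y_l+z_l,t_l;\xi_l,\lambda_l)\in\SSi(F_l)$.

Let $(y,t;-p,1)$ belong to the microsupport of the convolution. Along the sequence given by Theorem~\ref{th:nonproper}, one has $\lambda_l\to1$, $\xi\to-p$ and $z\to-Q^{-1}p$. So $(y-Q^{-1}p,p)\in\prod_lL(F_l)$. For the last assertion, replace one factor at a time and apply the inclusion to the cones.
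\end{proof}

\section{The Lagrangian mean curvature flow}\label{sec:flow}

\subsection{Solutions}

The mean curvature vector of a Lagrangian in $T^*M$ is $J\nabla\theta$, where $\theta$ is the Lagrangian angle \cite{Sm96,TY02}. For a smooth family of generating functions $S_s$, the Hamiltonian of the motion of the Lagrangians is the restriction of $\partial_sS_s$ to $\Sigma_{S_s}$. So the equation of the flow is
\begin{equation}\label{eq:flow}
\partial_sS_s=\theta_{S_s}\quad\text{on }\Sigma_{S_s}.
\end{equation}
We only ask that it hold microlocally and away from a small set.

\begin{definition}\label{def:solution}
Let $a>0$, and let $\shf=(F_s)_{s\in\R}\in\Dp(M\times\R)$ be Lipschitz. Assume that each $F_s$ vanishes for $t\ll0$, locally on $M$.

A point of $]0,a[\,\times T^*M$ is \emph{regular} if it has an open neighborhood $J\times U$ of one of two kinds. Either $L(F_s)\cap U=\varnothing$ for all $s\in J$, or there are an integer $\nu\geq1$ and a smooth family of generating functions $(S_s)_{s\in J}$ such that
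\begin{enumerate}[(i)]
\item $F_s$ is isomorphic to $F_{S_s}^{\oplus\nu}$ over $U$, for all $s\in J$;
\item the maps $\iota_{S_s}$ embed the part of $\bigsqcup_s\Sigma_{S_s}$ lying over $U$ as a closed submanifold of $J\times U$;
\item equation \eqref{eq:flow} holds on this part.
\end{enumerate}
Let $Z$ be the set of non-regular points. We call $\shf$ a \emph{solution on $[0,a]$} if, for almost every $s$, the slice $Z_s\subset T^*M$ is contained in a countable union of submanifolds of dimension $<n$.
\end{definition}

\begin{example}
Assume that $M$ is compact.

(i) A smooth solution $u$ of \eqref{eq:graph} gives the solution $F_s=\cor_{\{t\geq u(s,\cdot)\}}$. Here and below, families are extended as constant families outside $[0,a]$.

(ii) Let $(L_s)_{s\in[0,a]}$ be a smooth mean curvature flow of connected embedded Lagrangians. Assume that $L_0$ has a generating function; this holds if $L_0$ is Hamiltonian isotopic to the zero-section. By \cite{Si87,Th99}, the $L_s$ have a smooth family of generating functions $S_s$. After adding a function of $s$, this family satisfies \eqref{eq:flow}. Then $(F_{S_s})$ is a solution, with $Z=\varnothing$.
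\end{example}

In general the definition allows self-intersections and singular loci of positive codimension at all times. At a null set of times, nothing is required beyond the Lipschitz property. It is designed to include the flows with surgeries envisaged in \cite{Jo15}.

\subsection{The solution formula}

\begin{theorem}[The solution formula]\label{th:main}
Let $\shf$ be a solution on $[0,a]$, and let $Q$ be $\delta$-free. Then
\begin{align}
\dist\bigl(K_Q\star F_a^{\pw N},\;\Theta_a(K_Q\star F_0^{\pw N})\bigr)&\leq(\delta+\pi)a,\label{eq:main1}\\
\dist\bigl(F_a^{\pw N},\;\Psi_a^Q(F_0^{\pw N})\bigr)&\leq(\delta+\pi)a.\label{eq:main2}
\end{align}
In particular, with probability at least $1-e^{-N}$, the following holds for all $a$ and all solutions on $[0,a]$:
\[
\dist\bigl(F_a^{\pw N},\;\Psi_a^{Q_N}(F_0^{\pw N})\bigr)\leq C_n\,a\,N^{3/4}(\log N)^{1/4}.
\]
\end{theorem}

\begin{proof}
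The last assertion follows from \eqref{eq:main2} and Theorem~\ref{th:free}. Inequality \eqref{eq:main2} follows from \eqref{eq:main1} by applying $K_{-Q}\star{}$ and using \eqref{eq:inversion}. Let us prove \eqref{eq:main1}.

\smallskip
(i) Let $\rho\colon\R\to[0,a]$ be the nearest-point retraction. Pulling back by $\rho$, we may assume that $\shf$ is constant in $s$ outside $[0,a]$. Restrict $\shf^{\pw N}$ to the diagonal of the $N$ time variables, and convolve with $K_Q$. By \S\,\ref{sub:conv} we obtain a Lipschitz family
\[
\shh\in\Dp(M^N\times\R),\qquad\shh_s\simeq K_Q\star F_s^{\pw N}.
\]
We claim that, over an open subset of full measure of $M^N\times\,]0,a[$, and for all $k$,
\begin{equation}\label{eq:claim}
\SSi\bigl(H^k(\shh)\bigr)\subset\bigl\{\,|\sigma+\pi(D/2-k)\lambda|\leq(\delta+\pi)\lambda\,\bigr\}.
\end{equation}
It is enough to prove this over a neighborhood of almost every point.

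\smallskip
(ii) We first choose the point. Let $\Lambda\subset\,]0,a[\,\times T^*M$ be the closure of $\bigcup_s\{s\}\times L(F_s)$. The momentum $p$ is bounded on $\Lambda$. Cover $\Lambda\setminus Z$ by countably many neighborhoods $J_\alpha\times U_\alpha$ of the second kind in Definition~\ref{def:solution}. Let $\Lambda_\alpha$ be the corresponding submanifolds of dimension $n+1$. Then $\Lambda\cap(J_\alpha\times U_\alpha)\subset\Lambda_\alpha$ by Lemma~\ref{le:morse}~(a).

Call \emph{tuple over $(y,s)$} a point $(x,p)\in(\Lambda_s)^N$ with $x+Q^{-1}p=y$. The same formula defines maps
\[
\Lambda_{\alpha_1}\times_\R\dots\times_\R\Lambda_{\alpha_N}\longrightarrow M^N\times\R
\]
between manifolds of dimension $D+1$. The regular points of such a map correspond to the non-degenerate critical points of the function $f$ of \eqref{eq:f}, built with the local generating functions. Near a regular point, the critical value is a smooth function $g(y,s)$ with $\partial_yg=p$. We call $g$ a \emph{branch}. Countably many branches suffice to cover all regular points.

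We discard three sets of points $(y,s)$.
\begin{itemize}
\item The points over which some tuple has an entry in $Z_s$. This set is closed. For almost every $s$, its slice is contained in a countable union of smooth images of manifolds of dimension $<D$.
\item The critical values of the above maps.
\item The points where two branches have the same value and different $y$-differentials. These lie on countably many hypersurfaces.
\end{itemize}
All three sets have measure zero.

Let $(y_0,s_0)$ be a remaining point. The tuples over it form a compact discrete set, hence a finite set. Distinct tuples have distinct momenta, since $x=y_0-Q^{-1}p$. The associated branches $g_1,\dots,g_m$ therefore take distinct values at $(y_0,s_0)$. By compactness, $(y_0,s_0)$ has a neighborhood $O$ over which every tuple belongs to one of these branches, and over which their graphs are disjoint.

\smallskip
(iii) We now describe $\shh$ over $O$. Fix $s$, and apply Lemma~\ref{le:local}, formula \eqref{eq:f} and Lemma~\ref{le:morse}. They show that $\shh_s$ is locally constant off the graphs $\{t=g_i\}$, and that its microsupport along each graph is conormal to it. They also show that $\shh_s$ is microlocally a finite direct sum of copies of $\cor_{\{t\geq g_i\}}[-j_i]$, where $j_i+R/2$ is the index of the corresponding critical point.

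The derivative of a critical value is the derivative of the function at the critical point. So $\partial_sg_i=\sum_l\theta_{S_l}$ by \eqref{eq:flow}, and Lemma~\ref{le:index} gives
\begin{equation}\label{eq:speed}
|\partial_sg_i-\pi(D/2-j_i)|\leq\delta.
\end{equation}

Set $A=H^k(\shh)$. The jump of $\shh_s$ across $\{t=g_i\}$ is concentrated in degree $j_i$. Hence $A$ is locally constant in the variable $t$, except on the graphs with $j_i\in\{k,k+1\}$. Away from these graphs, $\SSi(A)\subset\{\lambda=0\}$ by \cite[Prop.~5.4.5]{KS90}. Since $A$ is Lipschitz, its microsupport is contained there in the zero-section.

Consider a non-zero covector of $\SSi(A)$ over a graph $\{t=g_i\}$ with $j_i\in\{k,k+1\}$. Suppose that it is not proportional to $d(t-g_i)$. By the involutivity theorem \cite[Th.~6.5.4, Prop.~6.5.2]{KS90}, it stays in $\SSi(A)$ when we add any real multiple of $d(t-g_i)$ to it. This contradicts $\lambda\geq0$. Therefore $\sigma=-\lambda\,\partial_sg_i$, and \eqref{eq:speed} gives \eqref{eq:claim}.

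\smallskip
(iv) Set $h(s)=a-\rho(s)$ and $\shg=\Theta_h(\shh)$. By Proposition~\ref{pro:theta},
\[
\shg_0\simeq\Theta_a(\shh_0),\qquad\shg_a\simeq\shh_a,\qquad H^k(\shg)\simeq T_{\pi h(s)(D/2-k)}H^k(\shh).
\]
The sheaf $H^k(\shg)$ is Lipschitz. For $0<s<a$, the translation replaces $\sigma$ with $\sigma+\pi(D/2-k)\lambda$. Outside $[0,a]$, one has $\sigma=0$. By \eqref{eq:claim}, the inequality $|\sigma|\leq(\delta+\pi)\lambda$ therefore holds on $\SSi(H^k(\shg))$ over the complement of a closed null set.

By Lemma~\ref{le:null}, it holds everywhere. This is true for every $k$, so it holds on $\SSi(\shg)$. Lemma~\ref{le:speed} now gives $\dist(\shg_0,\shg_a)\leq(\delta+\pi)a$.
\end{proof}

\subsection{Reading the solution on barcodes}

For $E\in\Dp(\mathrm{pt})$, let $E_\infty=\varprojlim_{t\to+\infty}H^*(E_t)$, and let $r_t\colon E_\infty\to H^*(E_t)$ be the projection. When $E_\infty\neq0$, set
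\[
c_-(E)=\inf\{t;\ r_t\neq0\},\qquad c_+(E)=\inf\{t;\ r_t\text{ is injective}\}.
\]
An interleaving identifies the spaces $E_\infty$ and shifts the maps $r_t$. So $c_\pm$ are $1$-Lipschitz.

Suppose that $E$ is a finite sum of shifted sheaves $\cor_{[b,b'[}$ with $b\in\R$ and $b'\leq+\infty$. Then $c_-(E)$ and $c_+(E)$ are the smallest and the largest left endpoints of its infinite bars. The convolution of two bars contains an infinite bar only if both are infinite, and in that case the endpoints add. Thus
\begin{equation}\label{eq:additive}
c_\pm(E^{\pw N})=N\,c_\pm(E).
\end{equation}
By \eqref{eq:power}, this remains true for limits of such objects.

Let $S$ be a generating function on $M$. We apply this in two cases. In both, $E$ is a limit of finite barcodes, by approximation with Morse functions.
\begin{itemize}
\item Take $E=F_S|_{\{x\}\times\R}$. Then $c_-(E)=c_+(E)$ is the minimax value $u_S(x)$ of $S(x,\cdot)$. If $r=0$, it is simply $S(x)$.
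\item Assume that $M$ is compact, and let $S'$ be another generating function. For $G\in\Dp(M^N)$, restrict $G\pw F_{-S'}^{\pw N}$ to the diagonal of $M^N\times M^N$, and let $\langle G,S'\rangle$ be its direct image to $\R$. For $N=1$, the numbers $c_\pm\langle F_S,S'\rangle$ are Viterbo's spectral invariants $c_\pm(S-S')$ \cite{Vi92}. By the K\"unneth formula, $\langle F_S^{\pw N},S'\rangle\simeq\langle F_S,S'\rangle^{\pw N}$.
\end{itemize}
Restriction to a point and $\langle\,\cdot\,,S'\rangle$ are $1$-Lipschitz functors. So Theorem~\ref{th:main} and \eqref{eq:additive} give the following.

\begin{corollary}\label{cor:read}
Let $\shf$ be a solution on $[0,a]$ with $F_a\simeq F_S$. Let $Q$ be $\delta$-free, and set $G=\Psi_a^Q(F_0^{\pw N})$. Then, for all $x\in M$,
\[
\Bigl|u_S(x)-\frac1N\,c_\pm\bigl(G|_{\{(x,\dots,x)\}\times\R}\bigr)\Bigr|\leq\frac{(\delta+\pi)a}N.
\]
If $M$ is compact, then for every generating function $S'$,
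\[
\Bigl|c_\pm(S-S')-\frac1N\,c_\pm\langle G,S'\rangle\Bigr|\leq\frac{(\delta+\pi)a}N.
\]
\end{corollary}

With $Q=Q_N$, the first inequality is the formula announced in the introduction. The second one shows that the formula determines the Lagrangian itself.

\begin{corollary}\label{cor:unique}
Assume that $M$ is compact. Let $\shf$ and $\shf'$ be solutions on $[0,a]$, with $F_a\simeq F_S$ and $F'_a\simeq F_{S'}$. Then, for every generating function $S''$,
\[
|c_\pm(S-S'')-c_\pm(S'-S'')|\leq\dist(F_0,F'_0).
\]
If $F_0\simeq F'_0$, and if $S$ and $S'$ generate connected embedded Lagrangians $L$ and $L'$, then $L=L'$.
\end{corollary}

\begin{proof}
The functor $\Psi_a^Q$ is $1$-Lipschitz. So the inequality follows from Corollary~\ref{cor:read} and \eqref{eq:power}, by taking $\delta=\delta_N$ and letting $N\to\infty$.

Now take $S''=S'$. Since $L'$ is embedded, $0$ is the only critical value of $S'(x,w)-S'(x,w')$. Hence $c_+(S-S')=c_-(S-S')=0$. By Lusternik--Schnirelmann theory \cite{Vi92}, the top class of $M$ is non-zero on the critical set of $S-S'$ at level $0$. This set is a closed subset of $L\cap L'$. A proper closed subset of a connected $n$-manifold has no cohomology in degree $n$. Therefore $L=L'$.
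\end{proof}

The last consequence involves no sheaves in its statement. Its hypothesis holds, for instance, when $n=1$, or when the initial function is small in the $C^2$-norm (see \cite{SW02}).

\begin{corollary}\label{cor:minimax}
Assume that $M$ is compact. Let $u$ be a smooth solution of \eqref{eq:graph} on $[0,+\infty[\,\times M$ which converges uniformly to a constant $c$ as $s\to\infty$. For $y\in M^N$, let $m_N(y)$ be the minimax value of
\[
z\longmapsto\sum_{l=1}^Nu(0,y_l+z_l)+\tfrac12\langle Q_Nz,z\rangle.
\]
Then, almost surely, $m_N(y)/N\to c$ uniformly in $y$.
\end{corollary}

\begin{proof}
Let $Q=Q_N$ be $\delta_N$-free. Denote by $m(s)$ the minimax value obtained with $u(s,\cdot)$ in place of $u(0,\cdot)$. It is the endpoint of the unique infinite bar of $K_Q\star F_s^{\pw N}$ over $y$, and this bar has degree $\ind Q$. The functor $\Theta_a$ moves it by
\[
\pi a(D/2-\ind Q)=\frac\pi2\,a\sgn Q.
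\]
This is at most $\delta_Na$ in absolute value, by Definition~\ref{def:free} with $A=0$. So \eqref{eq:main1} gives $|m(a)-m(0)|\leq(2\delta_N+\pi)a$.

On the other hand, $N\min u(a,\cdot)\leq m(a)\leq N\max u(a,\cdot)$. Divide by $N$, let $N\to\infty$, and then let $a\to\infty$.
\end{proof}

The object $\Psi_a^{Q_N}(F_0^{\pw N})$ is defined for all $a\geq0$, whether or not the flow is known to exist. By Theorem~\ref{th:main}, the following property is necessary for the existence of a solution on $[0,a]$ starting from $F_0$.

\begin{conjecture}\label{conj}
Let $M$ be compact, $S$ a generating function on $M$, and $a>0$. Then there exists $F_a\in\Dp(M)$ such that, almost surely,
\[
\dist\bigl(F_a^{\pw N},\;\Psi_a^{Q_N}(F_S^{\pw N})\bigr)=o(N).
\]
\end{conjecture}

\end{document}
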